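\documentclass[11pt,a4paper]{article}

\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\tikzset{vx/.style={circle,draw,fill=white,inner sep=0pt,minimum size=4.4mm,font=\scriptsize}}

\begin{document}

\title{A Short Construction of Planar \texorpdfstring{$K_2$}{K2}-hypohamiltonian Graphs of Every Order at Least 122}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{125mm}
{\bf Abstract.} We give a simpler proof of the theorem of Goedgebeur, Renders and Zamfirescu that for every $n\geq 134$ some planar graph of order $n$ is \emph{$K_2$-hypohamiltonian}, i.e.\ has no hamiltonian cycle but acquires one whenever both ends of an edge are deleted. Our construction works for every $n\geq 122$. It uses one $18$-vertex building block and two local operations, which add $6$ and $15$ vertices. The proof is self-contained and can be checked by hand.
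\end{minipage}
\end{center}

\section{Introduction}

A graph $G$ is \textit{$K_2$-hamiltonian} if $G-u-v$ has a hamiltonian cycle for every edge $uv$, and \textit{$K_2$-hypohamiltonian} if in addition $G$ itself has none. These graphs were studied by Zamfirescu~\cite{Za21} as a counterpart of \textit{hypohamiltonian} graphs, in whose definition a single vertex is deleted. This article concerns the orders of planar $K_2$-hypohamiltonian graphs.

The first planar hypohamiltonian graphs are due to Thomassen~\cite{Th76}. Jooyandeh, McKay, \"Osterg{\aa}rd, Pettersson and Zamfirescu~\cite{JMOPZ17} obtained all orders from $42$ onwards, a bound lowered to $40$ by Tsai~\cite{Ts24} and recently to $36$ by Durias et al.~\cite{Du26}.

In the $K_2$-hypohamiltonian case, Goedgebeur, Renders, Wiener and Zamfirescu~\cite{GRWZ24} found planar examples of every order $n\geq 177$, and Goedgebeur, Renders and Zamfirescu~\cite[Theorem~3]{GRZ24} extended this to $n\geq 134$. The latter proof starts from five particular graphs, of orders $48$, $49$, $50$, $52$ and $53$. It applies three operations to them: a gluing operation from~\cite{GRWZ24}, a new amalgam, and a dodecahedron operation from~\cite{Za21}. These operations need further hypotheses, such as hamiltonian cycles in vertex-deleted subgraphs which use or avoid prescribed edges. The hypotheses have to be certified for the starting graphs and carried through the construction.

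Here we reprove this theorem, with $122$ in place of $134$, by keeping the two halves of the definition apart. We arrange an odd number of plane pieces, called cells, in a ring. Such a ring is non-hamiltonian because of its face sizes alone, so we are free to enlarge a cell as long as its bounded faces are pentagons and its boundary keeps the same shape. For an enlargement we then only have to extend cycles, and the $K_2$-hamiltonicity of the smaller graph supplies all the cycles we need. The certificates reduce to one table of fifteen lines about an $18$-vertex graph.

The ring construction comes from~\cite{GRWZ24}, where it was inspired by Chv\'atal's flip-flops~\cite{Ch73}. The same is true of our choice of building block, a graph used earlier by Faulkner and Younger~\cite{FY74}. Lemmas~\ref{lem:cell} and~\ref{lem:ring} adapt the non-hamiltonicity argument of~\cite{GRWZ24} to arbitrary pentagonal cells. Lemma~\ref{lem:base} is a result of that paper, which we prove again for completeness. The new ingredients are Lemmas~\ref{lem:six} and~\ref{lem:fifteen}. The second of these takes from~\cite{Za21} the idea of inserting a dodecahedron at a $5$-cycle of cubic vertices, but does not need the cycle to be extendable in the sense of~\cite{GRZ24}. Related local modifications were used for hypohamiltonian graphs in~\cite{Du26,Th81}, and for generating plane graphs with only pentagonal faces in~\cite{HMR11}.

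Section~\ref{sec:rings} treats rings of cells. Section~\ref{sec:families} describes the two operations and deduces the theorem.

All graphs are finite and simple. A \emph{$vw$-path} is a path with ends $v$ and $w$, and a subgraph \emph{omits} the vertices which it does not contain. We write $|f|$ for the size of a face $f$ and $|C|$ for the length of a cycle $C$. When vertices are named by integers, we write edges as $\{i,j\}$.

\section{Rings of cells}\label{sec:rings}

\subsection{An obstruction for hamiltonicity}

In this article a \emph{cell} is a connected plane graph whose outer face is bounded by a $10$-cycle and whose other faces are bounded by $5$-cycles, together with four vertices $a,b,c,d$ of degree $2$, its \emph{corners}. We require the corners to appear in this order on the outer cycle, and the arcs from $a$ to $b$, from $b$ to $c$, from $c$ to $d$ and from $d$ to $a$ to have lengths $2,3,2,3$, respectively. We call $a,d$ the \emph{left} corners and $b,c$ the \emph{right} corners.

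Let $k\geq 3$ and let $H_0,\ldots,H_{k-1}$ be disjoint cells, where $H_i$ has corners $a_i,b_i,c_i,d_i$ and indices are taken modulo $k$. Their \emph{ring} is obtained by identifying $b_i$ with $a_{i+1}$ and $c_i$ with $d_{i+1}$ for every $i$. It has order $\sum_i(|V(H_i)|-2)$, and placing the cells side by side around an annulus shows that it is planar.

We use Grinberg's criterion~\cite{Gr68} in a form which allows omitted vertices. Let $C$ be a cycle in a connected plane graph, and suppose that $r$ vertices and $e$ edges lie strictly on a given side of $C$. By Euler's formula this side has $e-r+1$ faces. Their sizes add up to $2e+|C|$, so $\sum_f(|f|-2)=|C|-2+2r$, where $f$ runs over these faces. Hence
\begin{equation}\label{eq:grinberg}
r+\sum_f(|f|-2)\quad\text{has the same value modulo $3$ on both sides of $C$.}
\end{equation}
Pentagons contribute nothing to this quantity.

\begin{lemma}\label{lem:cell}
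Let $H$ be a cell.
\begin{enumerate}
\item[(i)] If a path in $H$ joins two corners and omits only corners, then it omits an even number of them. If it is an $ad$-path or a $bc$-path, then it omits both other corners.
\item[(ii)] If two disjoint paths span $H$ and have the four corners as their ends, then they are an $ab$-path and a $cd$-path.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The ends of the path split the outer cycle into two arcs, of lengths $\ell\leq\ell'$, which contain $r$ and $r'$ omitted corners, respectively. Close the path to a cycle by a new edge in the outer face. The two new faces have sizes $\ell+1$ and $\ell'+1$ and lie on opposite sides of this cycle, so~\eqref{eq:grinberg} gives
\[\ell+r\equiv \ell'+r'\pmod 3.\]
If $(\ell,\ell')=(5,5)$, then $r,r'\leq 1$ and hence $r=r'$. Otherwise $r=0$ and $r'\leq 2$, and we get $r'=0$ for $(\ell,\ell')=(2,8)$ and $r'=2$ for $(\ell,\ell')=(3,7)$.

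(ii) By planarity every $ac$-path meets every $bd$-path. Suppose that we have an $ad$-path and a $bc$-path. Add the edges $ab$ and $cd$ so that they divide the outer face into two triangles and an octagon. This closes the paths to a hamiltonian cycle with both triangles on one side and the octagon on the other. Now~\eqref{eq:grinberg} reads $2\equiv 6\pmod 3$, which is false.
\end{proof}

\begin{lemma}\label{lem:ring}
A ring of an odd number of cells is non-hamiltonian.
\end{lemma}

\begin{proof}
Suppose that $\mathfrak h$ is a hamiltonian cycle in the ring of $H_0,\ldots,H_{k-1}$, with $k$ odd. The edges of $\mathfrak h$ in $H_i$ form a subgraph $\mathfrak h_i$ of $H_i$ which omits only corners and consists of one or two disjoint paths ending in corners. A corner shared by $H_i$ and $H_{i+1}$ is either an end in both $\mathfrak h_i$ and $\mathfrak h_{i+1}$, or it is omitted by exactly one of them. Let $e_i$ be the number of ends of $\mathfrak h_i$ in $\{b_i,c_i\}$. Since $\mathfrak h_i$ has $e_{i-1}+e_i$ ends, all $e_i$ have the same parity. This leaves three cases.

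If every $e_i$ is $1$, then each $\mathfrak h_i$ is a single path, and the numbers of corners omitted by these paths add up to $k$. By Lemma~\ref{lem:cell}(i) this sum is even, a contradiction.

If some $e_i$ is $0$, then $\mathfrak h_i$ is an $a_id_i$-path and $\mathfrak h_{i+1}$ is a $b_{i+1}c_{i+1}$-path. By Lemma~\ref{lem:cell}(i) both omit $b_i=a_{i+1}$, a contradiction.

If every $e_i$ is $2$, then Lemma~\ref{lem:cell}(ii) shows that $\mathfrak h$ consists of two disjoint cycles, one through all $a_i$ and one through all $d_i$, again a contradiction.
\end{proof}

\subsection{The dodecahedral cell}

For $t\geq 0$ put $m=15+6t$. The graph $J_t$ consists of the path $0,1,\ldots,m$, two further vertices $p$ and $q$, and the following edges:
\begin{itemize}
\item the \emph{spokes} $\{p,i\}$ for $i=0,6,\ldots,m-3$ and $\{q,i\}$ for $i=3,9,\ldots,m$;
\item the \emph{chords} $\{i-2,i+2\}$ for $i=3,6,\ldots,m-3$.
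\end{itemize}
Draw the path horizontally, with $p$ below and $q$ above it, and draw the chord $\{i-2,i+2\}$ on the side opposite to the spoke at $i$, as in Figure~\ref{fig:strip}. Every bounded face is then incident with a chord, and both faces at a chord are pentagons. The outer cycle is $m,m-1,m-2,m-3,p,0,1,2,3,q$. So $J_t$ is a cell of order $18+6t$ with corners
\[a=m,\qquad b=m-2,\qquad c=0,\qquad d=2.\]

\begin{figure}[!htb]
\centering
\begin{tikzpicture}[x=0.64cm,y=0.9cm]
\foreach \i in {0,1,2,10,11,19,20,21} {\node[vx] (n\i) at (\i,0) {\i};}
\foreach \i in {3,4,5,6,7,8,9,12,13,14,15,16,17,18} {\node[vx,fill=black!15] (n\i) at (\i,0) {\i};}
\node[vx] (p) at (9,-2.1) {$p$};
\node[vx] (q) at (12,2.1) {$q$};
\foreach \i in {0,...,20} {\pgfmathtruncatemacro{\j}{\i+1}\draw (n\i)--(n\j);}
\foreach \i/\j in {1/5,7/11,13/17} {\draw (n\i) .. controls (\i,-1) and (\j,-1) .. (n\j);}
\foreach \i/\j in {4/8,10/14,16/20} {\draw (n\i) .. controls (\i,1) and (\j,1) .. (n\j);}
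\foreach \i in {0,6,12,18} {\draw[rounded corners=8pt] (n\i)--(\i,-1.2)--(p);}
\foreach \i in {3,9,15,21} {\draw[rounded corners=8pt] (n\i)--(\i,1.2)--(q);}
\node at (0,0.55) {$c$};
\node at (2,0.55) {$d$};
\node at (19,-0.55) {$b$};
\node at (21,-0.55) {$a$};
\end{tikzpicture}
\caption{The cell $J_1$. The sets $X_3$ and $X_{12}$ from the proof of Lemma~\ref{lem:six} are shaded.}
\label{fig:strip}
\end{figure}

Our building block is $J:=J_0$, the graph called $J_{18}$ in~\cite{GRWZ24}. It is redrawn in Figure~\ref{fig:J}, where the horizontal and the vertical reflection are automorphisms. Adding two adjacent vertices to $J$, one joined to the left corners and one to the right corners, gives the dodecahedron. All paths and cycles of $J$ that we need are listed in Table~\ref{tab:paths} of the Appendix, and row numbers below refer to that table.

\begin{figure}[!htb]
\centering
\begin{tikzpicture}[x=1.3cm,y=0.75cm]
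\foreach \i/\x/\y in {0/4/0,1/2/0,2/0/0,3/0/2,4/1/2,5/2/1,6/3/2,7/2.5/3,8/1.5/3,9/1/4,10/2/5,11/3/4,12/4/4,13/4/6,14/2/6,15/0/6} {\node[vx] (n\i) at (\x,\y) {\i};}
\node[vx] (p) at (4,2) {$p$};
\node[vx] (q) at (0,4) {$q$};
\foreach \i in {0,...,14} {\pgfmathtruncatemacro{\j}{\i+1}\draw (n\i)--(n\j);}
\foreach \i/\j in {1/5,4/8,7/11,10/14} {\draw (n\i)--(n\j);}
\foreach \i in {0,6,12} {\draw (n\i)--(p);}
\foreach \i in {3,9,15} {\draw (n\i)--(q);}
\node at (-0.4,6) {$a$};
\node at (4.4,6) {$b$};
\node at (4.4,0) {$c$};
\node at (-0.4,0) {$d$};
\end{tikzpicture}
\caption{The cell $J$, drawn as in~\cite{GRWZ24}.}
\label{fig:J}
\end{figure}

\begin{lemma}[Goedgebeur, Renders, Wiener, Zamfirescu~\cite{GRWZ24}]\label{lem:base}
For odd $k\geq 3$, the ring $G$ of $k$ copies of $J$ is $K_2$-hamiltonian.
\end{lemma}

\begin{proof}
Let the cells be $H_0,\ldots,H_{k-1}$ and put $R=H_1\cup\cdots\cup H_{k-1}$. By rows 1--3 and symmetry, starting at any corner we can cross a copy of $J$ to its other side in two ways. A \emph{long} crossing is a hamiltonian path, and it may end at either corner of the other side. A \emph{short} crossing omits exactly the two corners which are not its ends.

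Start at a corner of $H_0$ and cross the cells of $R$ one after another, alternating between short and long crossings and beginning with a short one. Every corner shared by two cells of $R$ is then visited exactly once. Since $k-1$ is even, the last crossing is long. This shows:
\begin{itemize}
\item[$(*)$] If $s$ and $s'$ are a left and a right corner of $H_0$, in either order, then $R$ has an $ss'$-path whose only omitted vertex is the other corner of $H_0$ on the side of $s$.
\end{itemize}

The ring can be rotated, and both reflections of $H_0$ extend to automorphisms of $G$. It therefore suffices to find a hamiltonian cycle in $G-u-v$ for the eight edges $uv$ of $H_0$ in rows 6--13, which represent all edges of $J$ up to reflection. Let $P$ be the path in $H_0$ listed for $uv$.

In rows 6--10, neither $u$ nor $v$ is a corner, and $P$ joins $d_0$ to a right corner $s$ and omits exactly $u$, $v$ and $a_0$. Close $P$ by the path from $(*)$ with this $s$ and $s'=d_0$.

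In row 11 we have $u=a_0$, and $P$ joins $d_0$ to $c_0$ and omits exactly $u$, $v$ and $b_0$. Close $P$ by the path from $(*)$ with $s=d_0$ and $s'=c_0$.

In rows 12 and 13, $P$ is a hamiltonian $b_0c_0$-path of $H_0-u-v$. Close $P$ by the two paths of row 5 in each of $H_1,\ldots,H_{k-2}$ and the path of row 4 in $H_{k-1}$.
\end{proof}

\section{Infinite families of planar \texorpdfstring{\boldmath$K_2$}{K2}-hypohamiltonian graphs}\label{sec:families}

\subsection{Lengthening a cell}

Let $G_{k,t}$ be the ring of one copy of $J_t$ and $k-1$ copies of $J$. It has order $16k+6t$. The cell $J_{t+1}$ can be shortened to $J_t$ at two places so far apart that no edge touches both. For this reason longer cells need no certificates of their own.

\begin{lemma}\label{lem:six}
If $G_{k,t}$ is $K_2$-hamiltonian, then so is $G_{k,t+1}$.
\end{lemma}

\begin{proof}
Let $uv$ be an edge of $G_{k,t+1}$. In the cell $J_{t+1}$, the sets $X_3=\{3,\ldots,9\}$ and $X_{12}=\{12,\ldots,18\}$ are disjoint and contain no corner, and no edge joins them. So we can choose $i\in\{3,12\}$ with $u,v\notin X_i$. Write $x_j=i+j$ for $0\leq j\leq 6$, and put $y=i-2$ and $z=i+8$. The chords meeting $X_i$ are $yx_2$, $x_1x_5$ and $x_4z$. The spokes at $x_0$ and $x_6$ lead to the same vertex $h\in\{p,q\}$.

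Replace $X_i$ by a single vertex $x$ with neighbours $i-1$, $i+7$ and $h$, and add the edge $yz$. The result is a copy of $G_{k,t}$ in which $uv$ is still an edge. Let $\mathfrak h$ be a cycle of this copy which omits exactly $u$ and $v$. Whichever two neighbours of $x$ are next to it on $\mathfrak h$, in $G_{k,t+1}$ one of them is adjacent to $x_0$ and the other to $x_6$.

If $yz\notin E(\mathfrak h)$, replace $x$ by the path $x_0x_1\ldots x_6$. If $yz\in E(\mathfrak h)$, replace $x$ by $x_0x_1x_5x_6$ and $yz$ by $yx_2x_3x_4z$. In both cases $\mathfrak h$ becomes a hamiltonian cycle of $G_{k,t+1}-u-v$.
\end{proof}

\subsection{Filling a pentagon}

All graphs $G_{k,t}$ have even order. We change the parity by adding $15$ vertices.

\begin{lemma}\label{lem:fifteen}
Let $G$ be a $K_2$-hamiltonian graph with a $5$-cycle $F$ whose vertices are cubic. Let $G'$ be obtained from $G$ and a disjoint dodecahedron $D$ by identifying $F$ with a facial cycle of $D$. Then $G'$ is $K_2$-hamiltonian.
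\end{lemma}

\begin{proof}
By rows 14 and 15 and symmetry, $J-w$ is hamiltonian if $w$ is a corner or $w\in\{7,8\}$. When $J$ is completed to the dodecahedron, every face contains one of these six vertices; see Figure~\ref{fig:J}. As $D$ is edge-transitive, the following hold for every edge $xy$ of $D$.
\begin{enumerate}
\item[(a)] If $xyw$ is a path in $D$, then $D-x-y-w$ is hamiltonian.
\item[(b)] There is a vertex $w\in V(F)\setminus\{x,y\}$ such that $D-x-y-w$ is hamiltonian.
\end{enumerate}

Let $uv$ be an edge of $G'$. We will find a cycle $\mathfrak h$ in $G$ and a cycle $\mathfrak h'$ in $D$ which share one edge, have no common vertices other than its ends, and together omit exactly $u$ and $v$. Deleting the shared edge from their union then gives a hamiltonian cycle of $G'-u-v$. Write $F=v_0v_1v_2v_3v_4$.

Suppose first that $uv\in E(G)$, and let $\mathfrak h$ be a hamiltonian cycle of $G-u-v$. It visits a vertex of $F$, which is cubic in $G$, so it uses an edge of $F$, say $v_0v_1$. By (a) there is a hamiltonian cycle $\mathfrak h'$ of $D-v_2-v_3-v_4$. In that graph $v_0$ has degree $2$, so $\mathfrak h'$ also uses $v_0v_1$. These two cycles are as required.

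Otherwise $uv\in E(D)\setminus E(F)$, and at most one of $u,v$ lies on $F$. By (b) we can label $F$ so that $u,v\notin\{v_0,v_1,v_2\}$ and $D-u-v-v_0$ has a hamiltonian cycle $\mathfrak h'$. Let $\mathfrak h$ be a hamiltonian cycle of $G-v_3-v_4$. Both cycles use $v_1v_2$, because $v_1$ has degree $2$ in $D-v_0$ and $v_2$ has degree $2$ in $G-v_3$. They have no further common vertex, and together they omit exactly $u$ and $v$.
\end{proof}

\begin{theorem}\label{thm:main}
For every integer $n\geq 122$ there is a planar $K_2$-hypohamiltonian graph of order~$n$.
\end{theorem}

\begin{proof}
For odd $k\geq 3$ and $t\geq 0$, the planar graph $G_{k,t}$ is non-hamiltonian by Lemma~\ref{lem:ring}. It is $K_2$-hamiltonian by Lemmas~\ref{lem:base} and~\ref{lem:six} and induction on $t$. Taking $k=3,5,7$ gives the orders
\[48+6t,\qquad 80+6t,\qquad 112+6t,\]
which include every even number from $108$ onwards.

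Now choose one of the copies of $J$ in $G_{k,t}$. Its facial cycle $4,5,6,7,8$ consists of cubic vertices. Attach a dodecahedron along this cycle, drawing it inside the face. The resulting graph is $K_2$-hamiltonian by Lemma~\ref{lem:fifteen}. We have only divided one pentagon into eleven, so the graph is still a ring of $k$ cells. Hence it is planar, and it is non-hamiltonian by Lemma~\ref{lem:ring}. It has $15$ more vertices than $G_{k,t}$, so we obtain every odd order from $123$ onwards.
\end{proof}

\clearpage
\appendix
\section{Appendix}
\subsection{Certificates for the proofs of Lemmas~\ref{lem:base} and~\ref{lem:fifteen}}

Table~\ref{tab:paths} can be checked against Figure~\ref{fig:J} or directly from the definition of $J$. Consecutive integers are adjacent, $p$ is adjacent to $0,6,12$, and $q$ is adjacent to $3,9,15$. The remaining edges are $\{1,5\}$, $\{4,8\}$, $\{7,11\}$ and $\{10,14\}$. The corners are $a=15$, $b=13$, $c=0$ and $d=2$.

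In rows 6--13 the deleted edge $uv$ is shown in braces. These eight edges lie in distinct orbits of the group generated by the two reflections. The orbits have sizes $2,4,2,4,4,4,4,1$, respectively, and so contain all $25$ edges of $J$.

\begin{table}[!htb]
\centering
\small
\begin{tabular}{r | l | l | l}
Row & Ends & Omitted & Vertex sequence\\\hline
1 & $d,c$ & none & $2,1,5,4,3,q,15,14,13,12,11,10,9,8,7,6,p,0$\\
2 & $d,b$ & none & $2,3,4,5,1,0,p,6,7,8,9,q,15,14,10,11,12,13$\\
3 & $d,b$ & $a,c$ & $2,1,5,4,3,q,9,8,7,6,p,12,11,10,14,13$\\
4 & $d,a$ & $b,c$ & $2,1,5,4,3,q,9,8,7,6,p,12,11,10,14,15$\\
5 & $d,c$ and $a,b$ & none & $2,1,0$ and $15,q,3,4,5,6,p,12,11,7,8,9,10,14,13$\\\hline
6 & $d,c$ & $\{3,q\},\ a$ & $2,1,5,4,8,9,10,14,13,12,11,7,6,p,0$\\
7 & $d,c$ & $\{9,q\},\ a$ & $2,3,4,8,7,11,10,14,13,12,p,6,5,1,0$\\
8 & $d,b$ & $\{10,14\},\ a$ & $2,3,q,9,8,4,5,1,0,p,6,7,11,12,13$\\
9 & $d,b$ & $\{6,7\},\ a$ & $2,3,q,9,8,4,5,1,0,p,12,11,10,14,13$\\
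10 & $d,b$ & $\{5,6\},\ a$ & $2,1,0,p,12,11,7,8,4,3,q,9,10,14,13$\\
11 & $d,c$ & $\{a,14\},\ b$ & $2,1,5,6,7,8,4,3,q,9,10,11,12,p,0$\\
12 & $b,c$ & $\{a,q\}$ & $13,14,10,9,8,4,3,2,1,5,6,7,11,12,p,0$\\
13 & $b,c$ & $\{7,8\}$ & $13,14,15,q,9,10,11,12,p,6,5,4,3,2,1,0$\\\hline
14 & cycle & $a$ & $0,1,2,3,q,9,8,4,5,6,7,11,10,14,13,12,p,0$\\
15 & cycle & $8$ & $0,1,2,3,4,5,6,7,11,10,9,q,15,14,13,12,p,0$
\end{tabular}
\caption{Paths and cycles in $J$. Each row visits exactly those vertices of $J$ which are not listed as omitted.}
\label{tab:paths}
\end{table}

\end{document}
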